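# A short proof of the Davie–Jewell conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Yan and Yu recently proved that a Toeplitz operator with a bounded real symbol $f$ on the Hardy space of the sphere has spectrum and essential spectrum $[\operatorname{ess\,inf}f,\operatorname{ess\,sup}f]$. We give a shorter and more elementary proof. It rests on one algebraic inequality for an explicit operator that is affine in the symbol. It uses no spectral projections, no functional calculus and no almost-everywhere boundary limits.

## 1. Introduction

Let $\mathbb B$ be the open unit ball of $\mathbb C^n$, let $\mathbb S$ be the unit sphere, and let $\mu$ be normalized surface measure. The Hardy space $H^2$ is the closure of the holomorphic polynomials in $L^2=L^2(\mathbb S,\mu)$, and $P$ is the orthogonal projection onto it. For $f\in L^\infty$, the Toeplitz operator $T_f$ on $H^2$ is given by $T_fu=P(fu)$. We write $\sigma$ for the spectrum and $\sigma_{\mathrm e}$ for the Fredholm essential spectrum.

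**Theorem.** *For every $n\ge1$ and every real-valued $f\in L^\infty(\mathbb S)$,*
$$\sigma(T_f)=\sigma_{\mathrm e}(T_f)=[\operatorname{ess\,inf}f,\ \operatorname{ess\,sup}f].$$

### Previous results

The case $n=1$ is due to Hartman and Wintner [6]. Davie and Jewell [4] conjectured the formula for $\sigma(T_f)$ when $n\ge2$. Xia and Yan [10] proved it for symbols depending only on $|z_1|,\dots,|z_n|$. The full theorem is due to Xu, Yan and Yu [11], and theirs is the only earlier proof I know.

They take the spectral projection at a hypothetical gap and compress the Dirac operator [1] of the coordinate shifts to its range. They show that the index of this compression is Möbius invariant. They then compute it at two Lebesgue points of $f$ and obtain different answers.

### What is new

The contribution of this paper is a simpler proof. We keep from [11] the idea of following a Fredholm index along a Möbius orbit, but we never split the spectrum. We fix a classical block Toeplitz operator $V$ of index $1$ and use
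$$F_g=I+V+T_g(I-V).$$
If $g$ is real and $T_g^2\ge I$, multiplying out gives
$$F_g^*F_g\ \ge\ 2I+2(T_g-V^*T_gV).$$
This inequality gives both the Fredholm property and the bound on the index that we need. It has three effects on the proof.

- **No projections or compressions.** All the operators $F_g$ act on one space and are given by a formula. The passage of commutator estimates through the functional calculus, and the index theory of compressed Dirac operators [11, Lemmas 3, 6, 9 and Proposition 8], are replaced by a few lines of algebra.
- **No Lebesgue points.** It suffices to show that one operator is injective, and a maximizing sequence for the Poisson integral provides it. The differentiation theorem on the sphere and the Fatou–Korányi theorem, on which [11, Lemma 5] rests, are not used.
- **No analysis of the Koszul complex.** We need only that $V$ has a unitary symbol of degree one in $z,\bar z$ and has index $1$. The index comes from the fact that a nonempty finite set has as many even subsets as odd ones.

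For comparison, if $T_g$ is replaced by $2Q-I$ with $Q$ a projection, then $F_g/2$ becomes $Q+(I-Q)V$. This is a form of the usual index pairing of a projection with a unitary; see [5, §2.1]. Using an invertible operator in place of its spectral projection is also a feature of the spectral localizer of Loring and Schulz-Baldes; see [7]. No result from that theory is used here.

Section 2 collects classical material that does not involve the spectral problem. Section 3 proves the theorem.

## 2. Classical tools

Scalar functions and operators act componentwise on $\mathbb C^d$-valued functions. For a bounded matrix function $\Psi$, the same formula $T_\Psi u=P(\Psi u)$ defines $T_\Psi$ on $H^2\otimes\mathbb C^d$. We identify a function with its multiplication operator.

We write $A\equiv B$ when $A-B$ is compact. Recall that an operator is Fredholm if and only if it is invertible modulo compact operators. The index $\operatorname{ind}A=\dim\ker A-\dim\ker A^*$ is additive on products, unchanged by compact perturbations, and locally constant in the operator norm.

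### Möbius maps

For $a\in\mathbb B$, put $s=(1-|a|^2)^{1/2}$ and
$$\varphi_a(z)=\frac{a-sz-(1+s)^{-1}\langle z,a\rangle a}{1-\langle z,a\rangle},\qquad k_a(z)=\frac{s^n}{(1-\langle z,a\rangle)^n}.$$
We quote three textbook facts [8, Theorems 2.2.2, 3.3.8 and 3.3.4].

- The map $\varphi_a$ is an involution of $\mathbb S$, and $k_a\cdot(k_a\circ\varphi_a)=1$.
- For $g\in L^1$, the Poisson integral $\tilde g(a)=\int g|k_a|^2\,d\mu$ equals $\int g\circ\varphi_a\,d\mu$.
- The functions $\zeta\mapsto\tilde g(r\zeta)$ converge to $g$ in $L^1$ as $r\to1^-$.

By the first two facts, $U_au=k_a\cdot(u\circ\varphi_a)$ is a unitary involution of $L^2$. It sends holomorphic polynomials to functions holomorphic near $\overline{\mathbb B}$, so it preserves $H^2$. Being self-adjoint, it commutes with $P$. Hence
$$U_aT_\Psi U_a=T_{\Psi\circ\varphi_a}.\tag{1}$$
By the last two facts, every real $g\in L^\infty$ satisfies
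$$\sup_{a\in\mathbb B}\int g\circ\varphi_a\,d\mu=\operatorname{ess\,sup}g.\tag{2}$$

### A Toeplitz operator of index one

The following lemma goes back to Coburn [3] and Venugopalkrishna [9]; see also [2]. We include a full proof.

**Lemma.** *For $d=2^{n-1}$, there is a continuous function $\Phi$ from $\mathbb S$ to the unitary $d\times d$ matrices such that $\Phi P\equiv P\Phi$ and $T_\Phi$ is Fredholm of index $1$.*

For $n=1$ and $n=2$, the construction gives $\Phi=\bar z$ and $\Phi=\begin{pmatrix}\bar z_1&-z_2\\ \bar z_2&z_1\end{pmatrix}$.

*Proof.* The space $(\mathbb C^2)^{\otimes n}$ has the standard basis $e_\varepsilon$, $\varepsilon\in\{0,1\}^n$. With $J=\operatorname{diag}(1,-1)$, put
$$\gamma_j(z)=J^{\otimes(j-1)}\otimes\begin{pmatrix}0&z_j\\ \bar z_j&0\end{pmatrix}\otimes I^{\otimes(n-j)},\qquad 1\le j\le n.$$
These Hermitian matrices anticommute and satisfy $\gamma_j^2=|z_j|^2I$, so their sum is unitary for $z\in\mathbb S$. The sum interchanges the span of the $e_\varepsilon$ with $|\varepsilon|$ even and the span of those with $|\varepsilon|$ odd. Let $\Phi(z)$ be its even-to-odd block, a unitary $d\times d$ matrix.

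*Compactness.* The monomials are orthogonal, with $\|z^\alpha\|^2=(n-1)!\,\alpha!/(n-1+|\alpha|)!$ [8, §1.4]. Since $z_jH^2\subset H^2$, the commutator $X=\bar z_jP-P\bar z_j$ equals $(I-P)\bar z_jP$. Thus $X^*X$ vanishes on $(H^2)^\perp$, and on $H^2$ it equals $T_{z_j}^*T_{z_j}-T_{z_j}T_{z_j}^*$. This positive operator is diagonal in the monomial basis, with entries
$$\frac{\alpha_j+1}{|\alpha|+n}-\frac{\alpha_j}{|\alpha|+n-1}\ \le\ \frac1{|\alpha|+n},$$
where the second fraction is read as $0$ if $\alpha_j=0$. So $X$ and $X^*$ are compact, and $\Phi P\equiv P\Phi$. In particular, $T_\Phi$ is unitary modulo compact operators and hence Fredholm.

*Index.* The operator $T_{\gamma_j}$ sends $z^\alpha e_\varepsilon$ to zero or to a multiple of another such vector, obtained by moving one unit between $\alpha_j$ and $\varepsilon_j$. It therefore preserves the multi-index $\beta=\alpha+\varepsilon$. So $T_\Phi$ is an orthogonal direct sum of maps between finite-dimensional spaces, one map for each $\beta\in\mathbb N_0^n$.

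The domain and target of the $\beta$-th map have bases indexed by the even and the odd subsets of $\{j:\beta_j>0\}$, respectively. Their dimensions are equal if $\beta\ne0$, and are $1$ and $0$ if $\beta=0$. The kernels of $T_\Phi$ and $T_\Phi^*$ split along this decomposition, so $\operatorname{ind}T_\Phi=1$. ∎

From now on, put
$$V=T_\Phi,\qquad K=(I-P)\Phi\big|_{H^2\otimes\mathbb C^d},$$
so that $\Phi u=Vu+Ku$ for $u\in H^2\otimes\mathbb C^d$. Then $\|V\|\le1$ and $K$ is compact. Since $\Phi P\equiv P\Phi$, every scalar $g\in L^\infty$ satisfies
$$V^*V\equiv VV^*\equiv I,\qquad VT_g\equiv T_{g\Phi}\equiv T_gV.\tag{3}$$

## 3. Proof of the theorem

For real $g\in L^\infty$, define operators on $H^2\otimes\mathbb C^d$ by
$$F_g=I+V+T_g(I-V),\qquad R_g=T_g-V^*T_gV.$$
The operator $R_g$ is self-adjoint, and it is compact by (3). Note that $F_1=2I$ has index $0$, while $F_{-1}=2V$ has index $1$. We will see that the index detects the sign of $g$ in general.

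Let $\mathcal G$ be the set of real $g\in L^\infty$ with $T_g^2\ge I$. It is closed under $g\mapsto-g$ and, by (1), under $g\mapsto g\circ\varphi_a$. For $g\in\mathcal G$, multiplying out gives
$$
\begin{aligned}
F_g^*F_g-2R_g&=(I+V)^*(I+V)+(I-V)^*T_g^2(I-V)\\
&\ge 2I+2V^*V\ \ge\ 2I.
\end{aligned}\tag{4}
$$

**Step 1.** *If $g\in\mathcal G$, then $F_g$ is Fredholm and $\operatorname{ind}F_g+\operatorname{ind}F_{-g}=1$.*

The left side of (4) is invertible and $R_g$ is compact. So $F_g$ is left invertible modulo compact operators, and the same holds for $F_{-g}$. By (3),
$$VF_{-g}^*=V\bigl(I+V^*-(I-V^*)T_g\bigr)\equiv V+I+(I-V)T_g\equiv F_g.$$
Hence $F_g$ is also right invertible modulo compact operators. Thus $F_g$ is Fredholm, as is $F_{-g}$, and the same identity gives $\operatorname{ind}F_g=1-\operatorname{ind}F_{-g}$.

**Step 2.** *If $g\in\mathcal G$, then $\nu(g):=\operatorname{ind}F_{g\circ\varphi_a}$ does not depend on $a\in\mathbb B$.*

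By (1),
$$U_aF_{g\circ\varphi_a}U_a=I+T_{\Phi\circ\varphi_a}+T_g(I-T_{\Phi\circ\varphi_a}).$$
These operators are Fredholm by Step 1. They depend norm-continuously on $a$, because $\Phi(\varphi_a(z))$ is continuous on $\mathbb B\times\mathbb S$. Since $\mathbb B$ is connected, their index is constant.

**Step 3.** *If $g\in\mathcal G$ and $c:=\operatorname{ess\,sup}g>0$, then $\nu(g)\le0$.*

By (2), there are points $a_k\in\mathbb B$ such that the functions $h_k=c-g\circ\varphi_{a_k}$ satisfy $\int h_k\,d\mu\to0$. These functions are nonnegative and uniformly bounded. So $\|h_kv\|\to0$ for bounded $v$, and by density for all $v\in L^2\otimes\mathbb C^d$. Since $K$ is compact, $\|h_kK\|\to0$.

Because $\Phi$ is unitary, each $u\in H^2\otimes\mathbb C^d$ satisfies
$$
\begin{aligned}
\langle R_{h_k}u,u\rangle&=\langle h_k\Phi u,\Phi u\rangle-\langle h_kVu,Vu\rangle\\
&=\langle h_kKu,\Phi u\rangle+\langle Vu,h_kKu\rangle\ \le\ 2\|h_kK\|\,\|u\|^2.
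\end{aligned}
$$
As $c>0$ and $\|V\|\le1$, it follows that for large $k$
$$R_{g\circ\varphi_{a_k}}=c(I-V^*V)-R_{h_k}\ \ge\ -\tfrac12I.$$
By (4), the operator $F_{g\circ\varphi_{a_k}}$ is then injective, so its index is at most $0$.

**Conclusion.** Let $m=\operatorname{ess\,inf}f$ and $M=\operatorname{ess\,sup}f$. If $m=M$, then $T_f=mI$ on an infinite-dimensional space, and the theorem is clear. Assume $m<M$. Since $mI\le T_f\le MI$, we have $\sigma(T_f)\subset[m,M]$.

Suppose that $T_f-\lambda I$ is invertible for some $\lambda\in(m,M)$. Then a positive multiple $g$ of $f-\lambda$ lies in $\mathcal G$, and both $g$ and $-g$ have positive essential supremum. Steps 1–3 give
$$1=\nu(g)+\nu(-g)\le0,$$
a contradiction. Since the spectrum is closed, $\sigma(T_f)=[m,M]$.

Finally, a self-adjoint Fredholm operator is invertible on the orthogonal complement of its kernel. So any point of $\sigma(T_f)\setminus\sigma_{\mathrm e}(T_f)$ is isolated in $\sigma(T_f)$. The interval $[m,M]$ has no isolated points, and therefore $\sigma_{\mathrm e}(T_f)=[m,M]$. ∎
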